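# A short proof of the 1 − c/e price of anarchy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandan, Paccagnan and Marden proved that in resource allocation games with concave welfare functions of curvature at most $c$, the best price of anarchy achievable by utility design is $1-c/e$, and that an optimal design can be computed efficiently. We give a short, self-contained proof. The guarantee comes from a new mechanism that pays the larger of two classical rules: the marginal contribution and Gairing's share. Optimality comes from one family of games that is equally bad for every mechanism. No linear program or decomposition into basis functions is needed. As a supplement, we find the exact optimum for each fixed number of agents.

## 1. The theorem

An *instance* has agents $[n]=\{1,\dots,n\}$ and a finite set $R$ of resources. Agent $i$ chooses an action $a_i$ from a given family of subsets of $R$. In a profile $a=(a_1,\dots,a_n)$, the *load* $|a|_r$ is the number of agents whose action contains $r$.

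Each resource has a nondecreasing concave welfare function $W_r$ on the nonnegative integers, with $W_r(0)=0<W_r(1)$. Write $\Delta W(x)=W(x)-W(x-1)$. The *curvature* of $W$ is $1-\Delta W(n)/W(1)$, which lies in $[0,1]$.

A *mechanism* assigns to each welfare function $W$ a real-valued local utility function $F$. Write $F_r$ for the function assigned to $W_r$. The social welfare and the agents' utilities are
$$
\mathrm{SW}(a)=\sum_{r\in R}W_r(|a|_r),\qquad U_i(a)=\sum_{r\in a_i}F_r(|a|_r).
$$

A profile $a$ is a (pure Nash) *equilibrium* if $U_i(b_i,a_{-i})\le U_i(a)$ for every agent $i$ and every action $b_i$ of $i$. Equilibria exist, since any maximizer of Rosenthal's potential $\sum_r\sum_{k=1}^{|a|_r}F_r(k)$ is one [9]. The *price of anarchy* of a mechanism on a class of instances is the infimum of $\mathrm{SW}(a)/\max_b\mathrm{SW}(b)$ over all instances with positive optimum and all their equilibria $a$.

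**Theorem 1** (Chandan, Paccagnan and Marden [1, Theorem 1]). *Let $c\in[0,1]$. On the class of all instances whose welfare functions have curvature at most $c$, the largest price of anarchy of any mechanism is $1-c/e$. It is attained by an efficiently computable mechanism.*

We prove this with the following mechanism. Put
$$
\delta=\frac1e,\qquad \gamma=1-\delta,\qquad f(x)=\int_0^1t^{x-1}e^{-t}\,dt\quad(x\ge1).
$$
Given $W$, let $\ell=(1-c)W(1)$ and $V(x)=W(x)-\ell x$, and pay
$$
\boxed{\,F(x)=\ell+\max\{\gamma\,\Delta V(x),\ f(x)V(x)\}.\,}\tag{1}
$$
For $c=1$, which covers all instances, this is simply $F(x)=\max\{\gamma\,\Delta W(x),\,f(x)W(x)\}$.

## 2. Previous work and what is new

**Known results.** Vetta [12] proved a guarantee of $1/2$ for a wider class of games. Gairing [5] obtained the optimal value $1-1/e$ for covering games, where each $W_r$ is a multiple of $\min\{x,1\}$. Paccagnan and Marden [7] expressed the price of anarchy for a given concave $W$ through finite optimization problems.

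Theorem 1 is due to [1]. Later work such as [6] builds on it, and the proof in [1] is the only one I know of in the literature. That proof has three stages:

1. It imports from [2] a theorem characterizing optimal mechanisms by linear programs.
2. It solves the program for every function $(1-\alpha)x+\alpha\min\{x,\beta\}$. This takes a relaxation, a case analysis of the binding constraints, a long monotonicity argument, and the limit of an unrolled recursion.
3. It writes $W$ as a nonnegative combination of these functions and combines their solutions.

Stage 2 also gives the optimal value for each basis function. That by-product is not part of Theorem 1, and we neither use nor reprove it.

For centralized maximization under a matroid constraint, Filmus and Ward [4] reach $1-1/e$ by local search on an auxiliary objective, whose marginals are averages over random subsets. Sviridenko, Vondrák and Ward [11] reach $1-c/e$, up to an arbitrarily small error. Our argument needs no such averaging.

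**What is new.**

- Mechanism (1) and its analysis, Lemma 2, treat every concave function directly. All three stages above are removed. The payment $F(x)$ depends only on $c$, $x$, $W(1)$, $W(x-1)$ and $W(x)$.
- Optimality follows from a symmetry of one explicit game, with no computation involving the mechanism.
- Theorem 3 gives the exact optimum for every $n\ge2$ and every $c$. To my knowledge, this value was previously known only for covering games [5, 8].

**Borrowed ideas.** Up to scaling, $f$ is Gairing's rule for covering games [5]. Splitting off a linear part to exploit curvature is the idea of [11]. Summing over unilateral deviations is Roughgarden's smoothness argument [10]. The reduction to $y\le x$ in Lemma 2 has a counterpart in [7, Theorem 2]. The game in Section 3.4 is a product set system in the style of Feige's partition systems [3]. No result of these papers is assumed below.

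## 3. Proof of Theorem 1

### 3.1 The weights

The positive numbers $f(x)$ have three properties, for integers $x\ge1$:

- **(a)** $f(1)=\gamma$ and $xf(x)-f(x+1)=\delta$.
- **(b)** $xf(x)$ is nonincreasing in $x$.
- **(c)** $xf(x+1)\ge\gamma-\delta$.

Property (a) follows by direct integration and integration by parts. For the other two, substitute $s=t^x$:
$$
xf(x)=\int_0^1e^{-s^{1/x}}\,ds,\qquad xf(x+1)=\int_0^1s^{1/x}e^{-s^{1/x}}\,ds.
$$
As $x$ grows, $s^{1/x}$ increases within $[0,1]$. On this interval $e^{-t}$ decreases and $te^{-t}$ increases. The first fact gives (b). The second gives $xf(x+1)\ge f(2)=\gamma-\delta$.

### 3.2 The key inequality

**Lemma 2.** *Let $V$ be nondecreasing and concave on the nonnegative integers, with $V(0)=0$. Put $G(0)=0$ and*
$$
G(x)=\max\{\gamma\,\Delta V(x),\ f(x)V(x)\}\qquad(x\ge1).
$$
*Then $G$ is nonincreasing on $x\ge1$, and for all integers $x,y\ge0$,*
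$$
V(x)-xG(x)+yG(x+1)\ \ge\ \gamma V(y).\tag{2}
$$

*Proof.* By concavity, $\Delta V(x)$ and $V(x)/x$ are nonincreasing, and $0\le\Delta V(x)\le V(x)/x$. Write $f(x)V(x)=xf(x)\cdot V(x)/x$. By (a) and (b), both entries of the maximum are then nonincreasing and at most $V(x)/x$. So $G$ is nonincreasing, and (2) holds for $y=0$.

When $y\ge x$, replacing $y$ by $y+1$ preserves (2). Indeed, the left side grows by $G(x+1)\ge\gamma\,\Delta V(x+1)$, while the right side grows by $\gamma\,\Delta V(y+1)\le\gamma\,\Delta V(x+1)$.

It therefore suffices to treat $1\le y\le x$. Let $L$ be the left side of (2), and note that $G(x+1)\ge f(x+1)V(x)$.

If $G(x)=f(x)V(x)$, then $y\ge1$ and (a) give
$$
L\ \ge\ \bigl(1-xf(x)+f(x+1)\bigr)V(x)\ =\ \gamma V(x)\ \ge\ \gamma V(y).
$$

Otherwise $G(x)=\gamma m$, where $m=\Delta V(x)$. Concavity gives $V(y)\le V(x)-(x-y)m$ and $V(x)\ge xm\ge ym$. Using these in turn, and then (c),
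$$
L-\gamma V(y)\ \ge\ \bigl(\delta+yf(x+1)\bigr)V(x)-\gamma ym\ \ge\ \bigl(\delta+xf(x+1)-\gamma\bigr)ym\ \ge\ 0.\qquad\blacksquare
$$

### 3.3 Mechanism (1) guarantees $1-c/e$

Let $W$ have curvature at most $c$, so that $\Delta W(x)\ge\ell$ for $1\le x\le n$. Then $V(x)=W(x)-\ell x$ is nondecreasing and concave on $\{0,\dots,n\}$. Also $V(y)\le cW(y)$ there, because $W(y)\le yW(1)$.

Set $V(x)=V(n)$ for $x>n$. This changes no payment in the game. Now Lemma 2 applies, and $F=\ell+G$ is nonincreasing on $x\ge1$. For $0\le x,y\le n$, adding $\ell y$ to both sides of (2) gives
$$
W(x)-xF(x)+yF(x+1)\ \ge\ W(y)-\delta V(y)\ \ge\ (1-c\delta)W(y).\tag{3}
$$

Take any two profiles $a$ and $b$, with loads $x_r$ and $y_r$. If agent $i$ alone switches from $a_i$ to $b_i$, each $r\in b_i$ has load between $1$ and $x_r+1$. So that resource pays the agent at least $F_r(x_r+1)$. Therefore
$$
\sum_iU_i(b_i,a_{-i})\ge\sum_ry_rF_r(x_r+1),\qquad\text{while}\qquad\sum_iU_i(a)=\sum_rx_rF_r(x_r).
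$$
Summing (3) over the resources yields
$$
\mathrm{SW}(a)+\sum_i\bigl[U_i(b_i,a_{-i})-U_i(a)\bigr]\ \ge\ (1-c\delta)\,\mathrm{SW}(b).\tag{4}
$$
If $a$ is an equilibrium, every bracket is at most $0$. Hence $\mathrm{SW}(a)\ge(1-c/e)\,\mathrm{SW}(b)$.

### 3.4 No mechanism does better

Let $n\ge2$. The resources are all the vectors $r=(r_0,r_1,\dots,r_n)\in[n]^{n+1}$. Each has the welfare function
$$
W(x)=(1-c)x+c\min\{x,1\},\tag{5}
$$
whose curvature is exactly $c$. Any mechanism gives all these resources the same function $F$. Agent $i$ has two actions:
$$
A_i=\{r:r_i=i\},\qquad B_i=\{r:r_0=i\}.
$$

Swapping coordinates $0$ and $i$ maps $A_i$ onto $B_i$, and maps every other $A_j$ onto itself. Hence $U_i(B_i,A_{-i})=U_i(A)$. So $A=(A_1,\dots,A_n)$ is an equilibrium, *whatever $F$ is*.

The sets $B_i$ partition $R$, so $\mathrm{SW}(B)=|R|$. Under $A$, the loads sum to $|R|$, and a fraction $(1-1/n)^n$ of the resources have load $0$. Thus
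$$
\frac{\mathrm{SW}(A)}{\mathrm{SW}(B)}=1-c\Bigl(1-\frac1n\Bigr)^n\ \longrightarrow\ 1-\frac ce\qquad(n\to\infty).
$$
So no mechanism has price of anarchy above $1-c/e$, even if it is allowed to depend on $n$.

### 3.5 Computation

Recurrence (a) produces $f(1),\dots,f(n)$ from the constant $1/e$. Formula (1) then gives the whole table $F(1),\dots,F(n)$ in $O(n)$ arithmetic operations and comparisons. This completes the proof of Theorem 1. $\blacksquare$

**Remark.** Inequality (4) holds for every profile $a$. Taking expectations over $a$ gives the same guarantee for mixed, correlated and coarse correlated equilibria.

## 4. Supplement: the exact optimum for $n$ agents

This section is not needed for Theorem 1. It shows that when $n$ is known, the same rule with rational weights is exactly optimal.

Fix $n\ge2$ and put
$$
q_x=\frac1{x!}\quad(0\le x<n),\qquad q_n=\frac1{(n-1)\,(n-1)!},\qquad e_n=\sum_{x=0}^nq_x.
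$$
For example, $e_2=3$ and $e_3=11/4$. Clearly $e_n\to e$. Moreover $e_n>e$, because
$$
\sum_{j\ge n}\frac1{j!}<\frac1{n!}\sum_{k\ge0}n^{-k}=q_n.
$$
For covering games with $n$ agents, the optimal price of anarchy is known to be $1-1/e_n$; see [5] and [8, Section III]. Up to scaling, the weights below are the optimal rule for that case.

**Theorem 3.** *On the class of $n$-agent instances with curvature at most $c$, the largest price of anarchy of any mechanism is $1-c/e_n$. It is attained by (1) with*
$$
\delta=\frac1{e_n},\qquad\gamma=1-\delta,\qquad f(x)=\delta\,(x-1)!\sum_{j=x}^nq_j\quad(1\le x\le n).
$$

These weights are rationals with $O(n\log n)$ bits. So for rational $c$ and $W$, this mechanism can be computed exactly in polynomial time in the bit model.

*Proof of the guarantee.* Set $f(n+1)=f(n)$. We check (a)–(c) for $1\le x\le n$. Property (a) is immediate from the definitions.

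Let $d(x)=f(x)-f(x+1)$, so that $d(n)=0$. Subtracting consecutive instances of (a) gives
$$
d(x)=\frac{f(x+1)+d(x+1)}{x}\qquad(1\le x<n).\tag{6}
$$
By downward induction, $d\ge0$. Hence $f$ is nonincreasing, and so is $xf(x)=\delta+f(x+1)$. This is (b).

A second downward induction in (6), starting from $d(n-1)\ge0=d(n)$, shows that $d$ is nonincreasing. So for $x<n$, property (a) gives
$$
xf(x+1)=\delta-d(x+1)\ \ge\ \delta-d(2)=f(2)=\gamma-\delta.
$$
Also $nf(n+1)\ge(n-1)f(n)\ge\gamma-\delta$. This is (c).

Section 3.3 needs only inequality (2) for $x,y\le n$, and the inequalities $G(1)\ge\dots\ge G(n+1)$. With (a)–(c) known for $x\le n$, the proof of Lemma 2 gives all of these except $G(n)\ge G(n+1)$. That one holds because $V(n+1)=V(n)$, so $G(n+1)=f(n)V(n)\le G(n)$. Thus (4) holds with $\delta=1/e_n$.

*Proof of optimality.* Give every resource the welfare function (5). Label resources by pairs $(j,S)$ with $j\in[n]$ and $S\subseteq[n]$, where either $j\notin S$ or $S=[n]$. For each $x\in\{0,\dots,n\}$, create $Mq_x$ resources, divided equally among the labels with $|S|=x$. Here $M$ is a positive integer that makes all these multiplicities integers.

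Agent $i$ chooses between $A_i$, the set of resources with $i\in S$, and $B_i$, the set of resources with $j=i$. By symmetry among the agents, for any $F$,
$$
U_i(A)=\frac Mn\sum_{x=1}^nxq_xF(x),\qquad
U_i(B_i,A_{-i})=\frac Mn\Bigl(\sum_{x=1}^nq_{x-1}F(x)+q_nF(n)\Bigr).
$$
These are equal, because $xq_x=q_{x-1}$ for $1\le x<n$ and $nq_n=q_{n-1}+q_n$. So $A$ is an equilibrium.

The sets $B_i$ partition the $Me_n$ resources, so $\mathrm{SW}(B)=Me_n$. Under $A$, the loads sum to $M\sum_xxq_x=Me_n$, and exactly $M$ resources have load $0$. Hence $\mathrm{SW}(A)=M(e_n-c)$, and the ratio is $1-c/e_n$. $\blacksquare$
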